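\documentclass[number,3p]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{A Christoffel--Darboux proof of the mean convergence of
Fourier--Dunkl series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciaurri, P\'erez, Reyes and Varona gave $A_p$ conditions for the two-weight
boundedness of the partial sums of Fourier--Dunkl series. We give a short
real-variable proof, for all $\alpha>-1$ at once, based on a
Christoffel--Darboux formula that comes from three integrations by parts.
The published statement is false for some weights that are not even: a
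condition linking the endpoints $1$ and $-1$ is missing. We supply this
condition and prove that it is necessary. The estimate is thus obtained for
every pair of weights that satisfies the published hypotheses and for which
it is true.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>-1$ and write $J_\alpha$ for the Bessel function of that order
(see~\cite{Wat}). The kernel of the Dunkl transform on the line is
\[
  E_\alpha(ix)=2^\alpha\Gamma(\alpha+1)\,
  \frac{J_\alpha(|x|)+i\sgn(x)J_{\alpha+1}(|x|)}{|x|^\alpha}.
\]
Let $s_1<s_2<\cdots$ be the positive zeros of $J_{\alpha+1}$, and put $s_0=0$,
$s_{-j}=-s_j$. Ciaurri and Varona~\cite{CiVa} showed that the functions
\[
  e_0(x)=2^{(\alpha+1)/2}\Gamma(\alpha+2)^{1/2},\qquad
  e_j(x)=2^{\alpha/2}\Gamma(\alpha+1)^{1/2}\,
  \frac{E_\alpha(is_jx)}{|E_\alpha(is_j)|}\quad(j\ne0)
\]
form an orthonormal basis of $L^2((-1,1),d\mu_\alpha)$, where
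$d\mu_\alpha=(2^{\alpha+1}\Gamma(\alpha+1))^{-1}|x|^{2\alpha+1}\,dx$.
For $\alpha=-1/2$ they are multiples of $e^{i\pi jx}$. The Fourier--Dunkl
series of $f$ has the partial sums
\[
  S_nf=\sum_{|j|\le n}e_j\int_{-1}^1f\,\overline{e_j}\,d\mu_\alpha ,
\]
and its mean convergence leads one to ask for which weights $U$, $V$ and
which $1<p<\infty$ the inequality
\begin{equation}\label{main}
  \|U\,S_nf\|_{L^p((-1,1),d\mu_\alpha)}
  \le C\,\|Vf\|_{L^p((-1,1),d\mu_\alpha)}
\end{equation}
holds with $C$ independent of $n$ and $f$.

The one-weight trigonometric problem was solved by Hunt, Muckenhoupt and
Wheeden~\cite{HMW}, and Fourier--Bessel series were treated
in~\cite{Wing,BP,GPRV}. Inequality~\eqref{main} is the subject of the paper
of Ciaurri, P\'erez, Reyes and Varona~\cite{CPRV}, which contains the only
earlier argument known to us. There the kernel of $S_n$ is compared with that
of a truncated Dunkl transform by a contour integral involving Hankel
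functions, and the latter kernel is evaluated in closed form. The range
$\alpha<-1/2$ then needs a second argument, with $A_p$ weights that depend
on~$n$.

We use none of these steps. We observe that multiplication by $e^{i\pi x}$,
which is a shift in the trigonometric case, has an almost diagonal matrix for
every~$\alpha$. This turns $S_n$ into an absolutely convergent sum of
operators of the form ``multiply, take a periodic Hilbert transform,
multiply''. The reduction of partial sums to Hilbert transforms by a
Christoffel--Darboux formula goes back to Pollard~\cite{Pol}, and the reading
of that formula as a commutator identity is explained by
Simon~\cite[Section~3]{Sim}. Almost diagonal matrices also occur in work on
mean convergence of prolate series~\cite{BJS}, where they serve to compare
two bases. Apart from the $L^2$ basis property, we quote only textbook facts
on Bessel functions and the weighted Hilbert and Hardy inequalities, which are
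also used in~\cite{CPRV}.

Our notation is as follows. Weights are nonnegative measurable functions, and
we exclude the trivial cases $U=0$ a.e.\ and $V=\infty$ a.e. We write
$p'=p/(p-1)$ and $\|F\|_w=(\int_{-1}^1|F|^pw\,dx)^{1/p}$. For an interval
$\Omega$, the relation $(u,v)\in A_p^\delta(\Omega)$ means that
\[
  \sup_{I}\Big(\frac1{|I|}\int_Iu^\delta\Big)
  \Big(\frac1{|I|}\int_Iv^{\delta(1-p')}\Big)^{p-1}<\infty ,
\]
where $I$ runs over the bounded subintervals of $\Omega$. It is always
understood that $\delta>1$, or that $\delta=1$ and $u=v$. Constants $C$ never
depend on the indices $n,j,k$, on the truncation parameter $\varepsilon$, or on
the function to which an operator is applied.

\section{Main results}

Put
\[
  \kappa=\alpha+\tfrac12,\qquad
  \beta=\max\{-\kappa,0\}\in[0,\tfrac12),\qquad
  u=U^p|x|^{\kappa(2-p)},\qquad v=V^p|x|^{\kappa(2-p)} .
\]
The first condition on the weights is
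\begin{equation}\label{H}
  \big(u|x|^{pt},\,v|x|^{pt}\big)\in A_p^\delta(-1,1)
  \qquad\text{for }t=\beta\text{ and }t=-\beta .
\end{equation}
This is exactly the hypothesis of \cite[Theorem~1]{CPRV} if $\alpha\ge-1/2$,
and exactly that of \cite[Theorem~2]{CPRV} if $\alpha<-1/2$. The second
condition involves only the intervals $I_+=(\frac12,1)$ and
$I_-=(-1,-\frac12)$. It asks that, for both choices of sign,
\begin{equation}\label{E}
  \sup_{0<h<1}\;h\,
  \bigg(\int_{I_\pm}\frac{u(x)\,dx}{(1-|x|+h)^p}\bigg)^{1/p}
  \bigg(\int_{I_\mp}\frac{v(y)^{1-p'}\,dy}{(1-|y|+h)^{p'}}\bigg)^{1/p'}
  <\infty .
\end{equation}

\begin{theorem}\label{suf}
Let $\alpha>-1$ and $1<p<\infty$. If \eqref{H} and \eqref{E} hold, then so
does~\eqref{main}.
\end{theorem}

Condition \eqref{E} does not appear in~\cite{CPRV}, but it cannot be weakened.
The next theorem shows this, and also recovers the necessary conditions of
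\cite[Theorem~3]{CPRV}.

\begin{theorem}\label{nec}
Let $\alpha>-1$ and $1<p<\infty$. If \eqref{main} holds, then so
does~\eqref{E}. Moreover $U\le CV$ a.e., and the four functions
$u$, $v^{1-p'}$, $U^p|x|^{2\alpha+1}$, $V^{-p'}|x|^{2\alpha+1}$
are integrable on $(-1,1)$.
\end{theorem}

\begin{corollary}
\textup{(a)} Assume \eqref{H}. Then \eqref{main} is equivalent to \eqref{E}.
Both hold if the $2$-periodic extension of $(u,v)$ belongs to
$A_p^\delta(\R)$, and in particular if $U$ and $V$ are even.

\textup{(b)} For $U=V=|x|^b(1-x)^A(1+x)^B$, inequality \eqref{main} holds if
and only if
\[
  A=B,\qquad -1<Ap<p-1,\qquad
  -1+p\beta<bp+\kappa(2-p)<p-1-p\beta .
\]
\end{corollary}

So the theorems of \cite{CPRV} stand as printed for even weights, and they
stand for all weights if the $A_p$ conditions are read on the circle. The
corollary of that paper needs the additional requirement $A=B$.

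\begin{remark}
Here is a direct proof that \eqref{H} alone does not imply \eqref{main}. Take
$\alpha=-1/2$, $p=2$ and $U=V=(1-x)^{-1/4}$. Then $u=(1-x)^{-1/2}$ is an $A_2$
weight on $(-1,1)$, so \eqref{H} holds. Let $h=1/(6n)$ and let $f$ be the
indicator function of $(-1,-1+h)$. For $1-h<x<1$,
\[
  S_nf(x)=\frac12\sum_{|j|\le n}\int_{-1}^{-1+h}\cos\pi j(x-y)\,dy
  \ge\frac{(2n+1)h}4\ge\frac1{12},
\]
because $0<2-(x-y)<2h$. Hence $\int|US_nf|^2\,dx\ge h^{1/2}/72$, whereas
$\int|Uf|^2\,dx\le h$, and \eqref{main} fails as $n\to\infty$. The slip is in
the proof of \cite[Lemma~1]{CPRV}, where the growth of
$J_\alpha(zx)J_\alpha(zy)$ is taken to be $e^{(x+y)\Imag z}$ instead of
$e^{(|x|+|y|)\Imag z}$. The resulting kernel estimate misses the
singularities at $(x,y)=(1,-1)$ and $(-1,1)$.
\end{remark}

\section{Auxiliary results}

We first pass to Lebesgue measure. The functions
$\phi_j=(2^{\alpha+1}\Gamma(\alpha+1))^{-1/2}|x|^\kappa e_j$ form an
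orthonormal basis of $L^2(-1,1)$. Let
\[
  K_n(x,y)=\sum_{|j|\le n}\phi_j(x)\overline{\phi_j(y)},\qquad
  P_nF(x)=\int_{-1}^1K_n(x,y)F(y)\,dy .
\]
With $F=|x|^\kappa f$ we have $P_nF=|x|^\kappa S_nf$, so \eqref{main} is the
inequality
\begin{equation}\label{main2}
  \|P_nF\|_u\le C\|F\|_v .
\end{equation}
Explicitly, $\phi_0=(\alpha+1)^{1/2}|x|^\kappa$ and
\begin{equation}\label{phi}
  \phi_j(x)=\frac{|x|^{1/2}\big(J_\alpha(s_j|x|)
  +i\sgn(x)J_{\alpha+1}(s_j|x|)\big)}{\sqrt2\,|J_\alpha(s_j)|},
  \qquad j\ge1 .
\end{equation}
For every $j\in\Z$ we have $\phi_{-j}(x)=\phi_j(-x)=\overline{\phi_j(x)}$. The
numbers $\phi_j(1)=\phi_j(-1)$ are real, and have modulus $2^{-1/2}$ if
$j\ne0$. The formulas $J_\alpha'=\frac\alpha tJ_\alpha-J_{\alpha+1}$ and
$J_{\alpha+1}'=J_\alpha-\frac{\alpha+1}tJ_{\alpha+1}$ give
\begin{equation}\label{ode}
  \phi_j'(x)=is_j\phi_j(x)+\frac\kappa x\,\phi_j(-x),\qquad x\ne0 .
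\end{equation}

We recall from \cite{Wat} that $J_\nu(t)/t^\nu$ extends to an even entire
function, that $s_{j+1}-s_j\to\pi$, and that
\begin{equation}\label{asym}
  t^{1/2}\big(J_\alpha(t)+iJ_{\alpha+1}(t)\big)
  =\sqrt{2/\pi}\;e^{i(t-\pi\kappa/2)}+O(1/t),\qquad t\to+\infty .
\end{equation}
In particular $s_j^{1/2}|J_\alpha(s_j)|\to\sqrt{2/\pi}$. Set
$\lambda_j=1+|j|$ and $\rho_j(x)=\min\{1,\lambda_j|x|\}^\beta$, so that
$|x|^\beta\le\rho_j\le1$. Since $\kappa\ge-\beta$ and $\kappa+1\ge\beta$, these
facts and \eqref{phi} yield
\begin{equation}\label{size}
  |\Real\phi_j|\le C/\rho_j,\qquad |\Imag\phi_j|\le C\rho_j .
\end{equation}
For $\alpha\ge-1/2$ this just says that the $\phi_j$ are uniformly bounded.

The key estimate concerns the matrix
$[g]_{jk}=\int_{-1}^1g\,\phi_j\overline{\phi_k}\,dx$ of multiplication by a
function~$g$.

\begin{lemma}\label{decay}
If $|j|\ne|k|$, then
$\big|[e^{i\pi x}]_{jk}\big|\le C\,\big||j|-|k|\big|^{-3}$.
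\end{lemma}

\begin{proof}
Let $g\in C^\infty[-1,1]$. The function
$g^\flat(x)=(g(x)-g(-x))/x=\int_{-1}^1g'(tx)\,dt$ is smooth and even. By
\eqref{ode},
\[
  (\phi_j\overline{\phi_k})'(x)=i(s_j-s_k)\phi_j(x)\overline{\phi_k(x)}
  +\frac\kappa x\Big(\phi_j(-x)\overline{\phi_k(x)}
  +\phi_j(x)\overline{\phi_k(-x)}\Big).
\]
Multiply by $g$ and integrate over $\varepsilon<|x|<1$. Integrate by parts on
the left, and replace $x$ by $-x$ in the last term on the right. Since
$g\phi_j\overline{\phi_k}$ is $|x|^{2\kappa}$ times a smooth function, the
boundary terms at $\pm\varepsilon$ add up to $O(\varepsilon^{2\kappa+1})$,
which tends to $0$. Thus
\[
  i(s_k-s_j)[g]_{jk}=[g']_{jk}+\kappa\,[g^\flat]_{-j,k}
  -\big(g(1)-g(-1)\big)\phi_j(1)\phi_k(1).
\]
Put $d=\big||j|-|k|\big|$ and $m(g)=\max\{|[g]_{jk}|,|[g]_{-j,k}|\}$. The
$s_j$ are uniformly separated, so $|s_k\pm s_j|\ge d/C$, and the identity for
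$j$ and for $-j$ gives
\[
  m(g)\le\frac Cd\Big(m(g')+m(g^\flat)+|g(1)-g(-1)|\Big).
\]
Start from the trivial bound $m(g)\le\|g\|_\infty$ and use this inequality
three times, with implied constants that depend on $g$ and $\alpha$. First,
$m(g)=O(d^{-1})$ for every smooth $g$. Next, $m(g)=O(d^{-2})$ whenever
$g(1)=g(-1)$. Finally, for $g=e^{i\pi x}$ each of $g$, $g'$, $g^\flat$ takes
equal values at $1$ and $-1$, so $m(g)=O(d^{-3})$.
\end{proof}

Define real functions $a_j$, $b_j$ by
$a_j(x)+ib_j(x)=e^{-i\pi x/2}\phi_j(x)$. Then
$b_j=\cos(\pi x/2)\Imag\phi_j-\sin(\pi x/2)\Real\phi_j$. As
$|x|\le|x|^{2\beta}\le\rho_j^2$, it follows from \eqref{size} that
\begin{equation}\label{ab}
  |a_j|\le C/\rho_j,\qquad |b_j|\le C\rho_j .
\end{equation}
The Christoffel--Darboux formula now reads as follows.

\begin{lemma}\label{CD}
There are real numbers $c^n_{jk}$ such that, for $xy\ne0$,
\begin{equation}\label{CDformula}
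  \sin\frac{\pi(x-y)}2\;K_n(x,y)
  =\sum_{j,k\in\Z}c^n_{jk}\big(a_k(x)b_j(y)+b_k(x)a_j(y)\big),
\end{equation}
and
\begin{equation}\label{sum}
  \sum_{j,k\in\Z}|c^n_{jk}|\,\big(1+\big||j|-|k|\big|\big)^\beta\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $g(x)=e^{i\pi x}$, and let $\chi$ be the indicator function of $[-n,n]$.
In $L^2(-1,1)$ we have $g\phi_j=\sum_k[g]_{jk}\phi_k$ and
$g\overline{\phi_k}=\sum_j[g]_{jk}\overline{\phi_j}$. Hence, in
$L^2((-1,1)^2)$,
\begin{equation}\label{comm}
  \big(g(x)-g(y)\big)K_n(x,y)
  =\sum_{j,k}\big(\chi(j)-\chi(k)\big)[g]_{jk}\,\phi_k(x)\phi_{-j}(y).
\end{equation}
Put $c^n_{jk}=\frac12(\chi(j)-\chi(k))[g]_{-j,k}$. For each $d\ge1$, at most
$8d$ pairs $(j,k)$ satisfy $\chi(j)\ne\chi(k)$ and $\big||j|-|k|\big|=d$. By
Lemma~\ref{decay}, the sum in \eqref{sum} is at most
$C\sum_{d\ge1}d^{\beta-2}<\infty$. Since $|\phi_j(x)|\le C|x|^{-\beta}$, the
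series in \eqref{comm} converges absolutely and locally uniformly on $xy\ne0$,
so \eqref{comm} holds there pointwise.

The kernel $K_n$ is real. So are the $[g]_{jk}$, because
$x\mapsto-x$ changes $g\phi_j\overline{\phi_k}$ into its conjugate. Divide
\eqref{comm} by $2ie^{i\pi(x+y)/2}$, replace $j$ by $-j$ and take real parts.
The result is \eqref{CDformula}.
\end{proof}

It remains to discuss the kernel $1/\sin(\pi(x-y)/2)$. Its singularity on the
diagonal is handled by the truncated Hilbert transforms
$H_\varepsilon F(x)=\int_{|x-y|>\varepsilon}F(y)(x-y)^{-1}\,dy$. If
$(u_0,v_0)\in A_p^\delta(\R)$, then
\begin{equation}\label{Hilbert}
  \|H_\varepsilon F\|_{L^p(\R,u_0)}\le C\|F\|_{L^p(\R,v_0)} .
\end{equation}
Indeed, there is an $A_p$ weight $w$ with $c_1u_0\le w\le c_2v_0$
\cite{Neu}, and the $H_\varepsilon$ are uniformly bounded on $L^p(w)$
\cite{HMW,CF}. The same is true on $(-1,1)$, since repeated reflection at the
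endpoints extends a pair in $A_p^\delta(-1,1)$ to a pair in $A_p^\delta(\R)$.

The singularities at $\pm(1,-1)$ are handled by the positive operator
\[
  QF(x)=\int_{-1}^1\frac{F(y)}{2-|x-y|}\,dy .
\]
The next lemma is Andersen's criterion for the Stieltjes
transform~\cite{And}; we include its short deduction from Hardy's
inequalities. Here and below we use that, by duality, a kernel
$\xi(x)\zeta(y)$ defines an operator from $L^p(v)$ to $L^p(u)$ of norm
$\|\xi\|_{L^p(u)}\|\zeta\|_{L^{p'}(v^{1-p'})}$.

\begin{lemma}\label{corner}
Condition \eqref{E} holds if and only if $Q$ is bounded from $L^p(I_\mp,v)$ to
$L^p(I_\pm,u)$ for both choices of sign.
\end{lemma}

\begin{proof}
In the variables $r=1-|x|$, $s=1-|y|$ the kernel is $1/(r+s)$, and
\[
  \frac h{(r+h)(s+h)}\le\frac1{r+s}
  \le\frac{\mathbf 1_{s<r}}r+\frac{\mathbf 1_{s\ge r}}s .
\]
The norm of the kernel on the left is the expression in \eqref{E}, so
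\eqref{E} is necessary. Muckenhoupt's theorem~\cite{Muck} states that the two
Hardy kernels on the right are bounded if and only if the norms of
$r^{-1}\mathbf 1_{s<h<r}$ and of $s^{-1}\mathbf 1_{r<h<s}$, respectively, are
bounded in $h$. Each of these is at most four times the kernel on the left, so
\eqref{E} is sufficient.
\end{proof}

\section{Proof of Theorem~\ref{suf}}

As noted in \cite{CPRV}, the Cauchy--Schwarz inequality shows that \eqref{H}
also holds for $t=0$. Let $t\in\{0,\beta,-\beta\}$. Taking $I=(-1,1)$ in the
$A_p^\delta$ condition, we see that $u|x|^{pt}$ and $(v|x|^{pt})^{1-p'}$ are
integrable. Put
\[
  T_\varepsilon F(x)=\int_{\substack{-1<y<1\\|x-y|>\varepsilon}}
  \frac{F(y)}{\sin(\pi(x-y)/2)}\,dy .
\]
We claim that
\begin{equation}\label{T}
  \big\||x|^tT_\varepsilon F\big\|_u\le C\big\||x|^tF\big\|_v,
  \qquad t\in\{0,\beta,-\beta\}.
\end{equation}
Comparing the kernels gives
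$|T_\varepsilon F|\le\frac2\pi|H_\varepsilon F|+CQ(|F|)$. The first term is
covered by \eqref{Hilbert}. On the two squares $I_\pm\times I_\mp$ the factors
$|x|^t$, $|y|^t$ are comparable to $1$, and that part of $Q$ is covered by
Lemma~\ref{corner}. Elsewhere the kernel of $Q$ is at most $2$, and H\"older's
inequality suffices. This proves \eqref{T}.

Let $\|F\|_v<\infty$. H\"older's inequality shows that $|y|^{-\beta}F$ is
integrable. For fixed $x\in(-1,1)\setminus\{0\}$, the kernel of
$T_\varepsilon$ is bounded in $y$. By \eqref{ab} and \eqref{sum} we may
therefore integrate \eqref{CDformula} term by term:
\begin{equation}\label{rep}
  \int_{\substack{-1<y<1\\|x-y|>\varepsilon}}K_n(x,y)F(y)\,dy
  =\sum_{j,k}c^n_{jk}\Big(a_k\,T_\varepsilon(b_jF)
  +b_k\,T_\varepsilon(a_jF)\Big)(x).
\end{equation}
If $\alpha\ge-1/2$, all the $a_j$ and $b_j$ are uniformly bounded, so by
\eqref{T} each term in parentheses has norm at most $C\|F\|_v$. The following
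estimates cover every $\alpha>-1$.

\subsection{The first term}
By \eqref{ab}, $|a_k|\le C(1+\lambda_k^{-\beta}|x|^{-\beta})$ and
$|b_j|\le C\min\{1,\lambda_j^\beta|x|^\beta\}$. Using \eqref{T} with $t=0$ and
$t=-\beta$, we get
\[
  \|a_kT_\varepsilon(b_jF)\|_u
  \le C\|b_jF\|_v+C\lambda_k^{-\beta}\big\||x|^{-\beta}b_jF\big\|_v
  \le C\big(1+(\lambda_j/\lambda_k)^\beta\big)\|F\|_v .
\]

\subsection{The second term}
Write $F=F_1+F_2$, where $F_1=F\mathbf 1_{\lambda_j|x|>1}$. Then
$|a_jF_1|\le C|F|$ and $|a_jF_2|\le C\lambda_j^{-\beta}|x|^{-\beta}|F|$. Using
\eqref{T} with $t=0$ for $F_1$ and with $t=\beta$ for $F_2$, we get
\[
  \|b_kT_\varepsilon(a_jF)\|_u
  \le C\|a_jF_1\|_v+C\lambda_k^{\beta}\big\||x|^{\beta}a_jF_2\big\|_v
  \le C\big(1+(\lambda_k/\lambda_j)^\beta\big)\|F\|_v .
\]

\subsection{Summation}
Both $\lambda_j/\lambda_k$ and $\lambda_k/\lambda_j$ are at most
$1+\big||j|-|k|\big|$. By \eqref{sum}, the norm $\|\cdot\|_u$ of \eqref{rep} is
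thus at most $C\|F\|_v$. As $\varepsilon\to0$, the left side of \eqref{rep}
tends to $P_nF(x)$, and Fatou's lemma gives \eqref{main2}. \qed

\section{Proof of Theorem~\ref{nec}}

We transfer \eqref{main2} to trigonometric sums by letting the frequency tend
to infinity, a familiar device for eigenfunction expansions
(compare~\cite{KST}). Let $C_0$ be the constant in \eqref{main2}, let
$F\in L^2(-1,1)\cap L^p(v)$, and put
\[
  D_NF(x)=\frac12\sum_{m=1}^N\int_{-1}^1F(y)e^{i\pi m(x-y)}\,dy,\qquad
  \eta_n(x)=e^{i(s_nx-\frac{\pi\kappa}2\sgn x)} .
\]
Fix $m$ and let $n\to\infty$. By \eqref{phi}, \eqref{asym} and
$s_{n+m}-s_n\to\pi m$, the functions
$\zeta_{n,m}=\overline{\eta_n}\,\phi_{n+m}$ tend to $2^{-1/2}e^{i\pi mx}$ for
$x\ne0$. They also converge in $L^2$, being dominated by $C|x|^{-\beta}$. Now
\[
  \overline{\eta_n}\,(P_{n+N}-P_n)(\eta_nF)
  =\sum_{m=1}^N\Big(\zeta_{n,m}\int_{-1}^1F\,\overline{\zeta_{n,m}}
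  +\overline{\eta_n^2\zeta_{n,m}}\int_{-1}^1F\eta_n^2\zeta_{n,m}\Big).
\]
The last integral tends to $0$ by the Riemann--Lebesgue lemma, so the right
side tends to $D_NF$ for $x\neq0$. Since $|\eta_n|=1$, Fatou's lemma gives
\begin{equation}\label{trig}
  \|D_NF\|_u\le2C_0\|F\|_v .
\end{equation}

Suppose in addition that $F\ge0$ vanishes outside $I_\mp$, and let
$x\in I_\pm$. Summing the geometric series and using the Riemann--Lebesgue
lemma again,
\[
  \lim_{N\to\infty}D_NF(x)
  =\frac14\int_{I_\mp}F(y)\Big(-1+i\cot\frac{\pi(x-y)}2\Big)\,dy .
\]
The cotangent has constant sign on $I_\pm\times I_\mp$, and there
$1+|\cot(\pi(x-y)/2)|\ge c/(2-|x-y|)$ with $c>0$. So $QF(x)$ is at most a
constant times the modulus of this limit. By \eqref{trig} and Fatou's lemma,
$\|QF\|_{L^p(I_\pm,u)}\le C\|F\|_v$. Monotone convergence removes the
assumption $F\in L^2$, and Lemma~\ref{corner} gives \eqref{E}.

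The operators $D_1$ and $P_0$ are bounded, and their kernels are
$\frac12e^{i\pi x}e^{-i\pi y}$ and $(\alpha+1)|x|^\kappa|y|^\kappa$. The
formula for the norm of such a kernel shows that $u$, $v^{1-p'}$,
$u|x|^{\kappa p}$ and $v^{1-p'}|x|^{\kappa p'}$ are integrable. These are the
four functions in the statement.

For the last assertion we argue as in \cite{CPRV}. If $G\subset(-1,1)$ is
measurable, a subsequence of $P_n\mathbf 1_G$ tends to $\mathbf 1_G$ a.e.
Fatou's lemma gives $\int_Gu\le C_0^p\int_Gv$, and hence $U\le C_0V$ a.e. \qed

\section{Proof of the Corollary}

(a) The equivalence follows from Theorems~\ref{suf} and~\ref{nec}. Suppose
that the periodic extension of $(u,v)$ is in $A_p^\delta(\R)$, and let $F\ge0$
vanish outside $I_\mp$. On $I_\pm$, the functions
$|H_\varepsilon(F(\cdot\mp2))|$ increase to $QF$ as $\varepsilon\to0$. So
\eqref{Hilbert} and Lemma~\ref{corner} give \eqref{E}. For even weights, the
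periodic extension of $(u,v)\in A_p^\delta(-1,1)$ coincides with the extension
by reflection, and hence belongs to $A_p^\delta(\R)$.

(b) The integrability conditions of Theorem~\ref{nec} amount to
$-1<Ap<p-1$, $-1<Bp<p-1$ and the stated inequalities for $b$. For these
weights they are equivalent to \eqref{H}, by the usual $A_p$ criterion for
powers. When they hold, the expression in \eqref{E} is comparable to
$h^{\pm(A-B)}$, so \eqref{E} means $A=B$. \qed

\end{document}
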